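\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linktocpage]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbf{R}}
\newcommand{\meas}{\mathfrak{m}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Fb}{\mathcal{F}_{\mathrm{b}}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\Meas}{\mathfrak{M}}
\newcommand{\Mf}{\mathfrak{M}_{\mathrm{f}}^{\pm}(M)_{\mathcal{E}}}
\newcommand{\Test}{\mathrm{Test}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\BE}{\mathrm{BE}}
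\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\con}{\mathrm{con}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\DD}{\boldsymbol{\Delta}^{2\kappa}}
\newcommand{\GG}{\boldsymbol{\Gamma}_2^{2\kappa}}
\newcommand{\RIC}{\mathbf{Ric}^{\kappa}}
\newcommand{\Hodge}{\vec{\Delta}}
\newcommand{\Hs}{H_\sharp^{1,2}(TM)}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Div}{div}
\allowdisplaybreaks

\begin{document}

\title[The Ricci measure of a tamed Dirichlet space]
{A short construction of the Ricci measure\\ of a tamed Dirichlet space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 53C21; Secondary: 31C25, 58J35}
\keywords{Bochner inequality; Hessian; Kato class; Ricci curvature}

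\begin{abstract}
We give a short proof of Braun's theorem that a Dirichlet space tamed by a
signed measure in the extended Kato class has a measure-valued Ricci
curvature. The Hessian and the Bochner inequality come from expanding a single
square. Two truncations yield the total masses, and tensoriality reduces
general vector fields to gradients. We use neither the multivariate chain rule
for $\Gamma_2$ nor the $L^1$-Bakry--\'Emery condition.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

\subsubsection*{Background}
Bochner's formula expresses the Ricci tensor of a Riemannian manifold through
the Laplacian, the Hodge Laplacian and the covariant derivative. Gigli
\cite{gigli2018} made sense of these operators on $\RCD(K,\infty)$ spaces and
read the formula as the definition of a \emph{measure-valued Ricci curvature}.
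Braun \cite{braun} carried this construction over to the \emph{tamed spaces} of
Erbar, Rigoni, Sturm and Tamanini \cite{erst}. In his setting $(M,\E,\meas)$ is
a Dirichlet space, and the constant $K$ in the Bakry--\'Emery condition
\cite{bakryemery} is replaced by a signed measure $\kappa$ in the
\emph{extended Kato class}. Compact manifolds with nonconvex boundary are
examples. The resulting calculus has since been applied to the heat flow on
forms \cite{kuwae2023} and to Riesz transforms \cite{exk}.

\subsubsection*{Objective}
We give a short proof of the main result of \cite{braun} under its original
hypotheses. Call a vector field $X$ \emph{regular} if it is a finite sum of
terms $g\,\nabla f$, where $f$ is a test function and $g$ is a test function or
a constant. Writing $\DD$ for the measure-valued version of $\Delta-2\kappa$
and $\Hodge$ for the Hodge Laplacian, put
\begin{equation}\label{Eq:intro}
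\RIC(X,X):=\DD\frac{|X|^2}{2}
+\big[\langle X,\Hodge X\rangle-|\nabla X|_\HS^2\big]\,\meas .
\end{equation}

\begin{theorem}[{Braun \cite[Thm.~8.9]{braun}}]\label{Th:intro}
Let $(M,\E,\meas)$ satisfy $\BE_2(\kappa,N)$ with $\kappa$ in the extended Kato
class and $N\in[1,\infty]$. For regular $X$, all terms in \eqref{Eq:intro} are
well-defined, and $\RIC(X,X)$ is a nonnegative measure of total mass
\[
\int_M\big[|\rmd X|^2+|\delta X|^2-|\nabla X|_\HS^2\big]\dd\meas
-\big\langle\kappa\,\big|\,|X|^2\big\rangle .
\]
The polarization of $\RIC$ extends continuously, in total variation, to the
Hodge--Sobolev space $\Hs$.
\end{theorem}

The complete statement is Theorem~\ref{Th:main}. The proof in \cite{braun} has
two long parts. Nonnegativity is obtained, as in \cite{gigli2018}, by applying
the multivariate chain rule for $\Gamma_2$ to a polynomial in three families of
test functions, localizing its coefficients, and matching the outcome with
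\eqref{Eq:intro} \cite[Lem.~5.9, Thm.~5.11, Lem.~8.2]{braun}. Finiteness and
the total mass are derived from the theorem that $\BE_2$ implies $\BE_1$
\cite[Thm.~6.9]{erst} and from a regularized $L^1$-Bochner inequality for
vector fields \cite[Prop.~4.24, Lem.~8.4, Cor.~8.6]{braun}. We replace both
parts by the following three steps.

\subsubsection*{Hessian}
The measure-valued form $\GG$ is nonnegative on test functions. It therefore
stays nonnegative on formal sums $\sum_i c_i\,[f_i]$ of test functions with
bounded \emph{Borel} coefficients. By the product rule, the formal sum
\[
\sigma(a,b):=\tfrac12\big([ab]-\wt a\,[b]-\wt b\,[a]\big)
\]
has the same scalar products as the tensor $(\nabla a\otimes\nabla b)_\sym$,
and its product with $[f]$ is the expected value of
$\Hess f(\nabla a,\nabla b)$. Thus the Hessian is an orthogonal projection of
$[f]$, and $\GG(f)\geq|\Hess f|_\HS^2\,\meas$ is Bessel's inequality. See
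Proposition~\ref{Pr:key} and Theorem~\ref{Th:Hess}.

The idea behind this is Bakry's \cite{bakry}: perturb $f$ by quadratic
expressions whose gradient vanishes at the point of evaluation. Savar\'e
\cite{savare} adapted it to the measure-valued $\Gamma_2$. Sturm \cite{sturm}
used it to reach the Hilbert--Schmidt norm, and Gigli to construct the Hessian,
see \cite{gigli2018} and the shorter account in \cite[Lem.~5.8]{gigli2023}.
Closest to our square is Han's proof of \cite[Thm.~3.3]{han}, which subtracts a
quadratic polynomial from $f$ and then turns its coefficients into functions.
That proof uses the chain rule, a finite local basis, and the existence of the
Hessian. We make the coefficients variable \emph{before} computing, so the
terms which these arguments have to discard never appear.

\subsubsection*{Total mass}
On $\RCD$ spaces, the mass of $\Gamma_2(f)$ is controlled by conservativeness
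of the heat flow \cite[Lem.~2.6]{savare}, which is not assumed here. We show
instead that the Laplacian of a \emph{square} $v^2$ has total mass zero when
$v$ has finite energy, using cutoff functions built from $v$ itself
(Lemma~\ref{Le:mass}). A second truncation shows that $v=|\nabla f|$ does have
finite energy (Proposition~\ref{Pr:finite}). This removes $\BE_1$ and its
vector version from the argument.

\subsubsection*{From gradients to vector fields}
The map $\RIC$ is linear over test functions. In \cite[Sec.~3.6]{gigli2018} and
\cite[Lem.~8.15]{braun} this is derived after the main theorem, and Han
\cite[Thm.~4.3]{han} exploits it for his $N$-Ricci tensor. On regular vector
fields it is a direct consequence of the Leibniz rules. We prove it first
(Lemma~\ref{Le:tensor}), so that self-improvement is needed for gradients only.

\subsubsection*{Comments on the quoted results}
From \cite{braun} we take only definitions. Besides the standard first order
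calculus of Dirichlet forms and $L^\infty$-modules, we quote two facts from
potential theory, (D1) and (D2) below, two properties of Kato perturbations,
(T1) and (T2), and the density of test functions (T3). None of them involves
self-improvement. Every second order statement we use is proved.

\subsubsection*{Organization}
Section~\ref{Sec:prel} fixes the setting and introduces $\GG$. The heart of the
proof is Section~\ref{Sec:Hess}. In Section~\ref{Sec:vector} we compute
$\nabla$, $\rmd$ and $\Hodge$ on regular vector fields, and
Section~\ref{Sec:Ric} concludes.

\section{Preliminaries. The taming condition}\label{Sec:prel}

\subsection{Dirichlet forms}
Let $M$ be a Lusin space with a $\sigma$-finite Borel measure $\meas$ of full
support. Let $(\E,\F)$ be a symmetric, quasi-regular, strongly local Dirichlet
form on $L^2(M)$ with carr\'e du champ $\Gamma$ and generator $\Delta$, so that
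$\E(u,v)=\int_M\Gamma(u,v)\dd\meas$. Set $\Fb:=\F\cap L^\infty(M)$. Diagonal
values of bilinear maps are abbreviated as in $\Gamma(u):=\Gamma(u,u)$.

We use the usual rules for $\Gamma$ \cite[Ch.~I]{bh}. These are the chain rule
for Lipschitz functions vanishing at $0$, the vanishing of $\Gamma(u)$ on level
sets of $u$, and the Leibniz rule. The latter applies to $au$ if $a,u\in\Fb$,
and also if $a\in\Fb$, $\Gamma(a)\in L^\infty(M)$ and $u\in\F$.

We write $\wt u$ or $u_\sim$ for a quasi-continuous Borel version of $u\in\F$,
chosen bounded if $u\in\Fb$. Inequalities between such versions hold
quasi-everywhere (q.e.) once they hold $\meas$-a.e. The finite signed Borel
measures charging no polar set form a Banach space $\Mf$ under the total
variation norm. Quasi-regularity has the following consequences.

\begin{enumerate}[label=(D\arabic*),leftmargin=*]
\item Every positive continuous linear functional on $\F$ is of the form
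$h\mapsto\int_M\wt h\dd\mu$ for a unique $\sigma$-finite Borel measure
$\mu\geq0$ charging no polar set \cite[Prop.~VI.2.1]{mr}, see also
\cite[Prop.~2.5]{savare}. We say that such a $\mu$ has \emph{finite energy}.
\item There is $w_0\in\F$ with $0<\wt w_0\leq1$ q.e. Indeed, by
\cite[Thm.~4.1]{kuwae1998} there are quasi-open sets $O_n$ covering $M$ up to a
polar set, and $g_n\in\Fb$ with $g_n=1$ on $O_n$. Truncate
$\sum_n2^{-n}|g_n|/(1+\|g_n\|_\F)$ at $1$.
\end{enumerate}

Measures of finite energy may have infinite mass. In order to subtract them, we
compute in the space $\Meas:=\{\wt w_0^{-1}\nu:\nu\in\Mf\}$. In other words,
identities and inequalities in $\Meas$ are read after multiplication by
$\wt w_0$. This space is a module over the bounded Borel functions. It contains
$\Mf$, all measures of finite energy, and $\psi\,\meas$ for
$\psi\in L^1(M)+L^2(M)$.

\subsection{Tamed spaces}
Let $\kappa$ be a $\sigma$-finite signed Borel measure charging no polar set.
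Let $(\mathsf a_t)_{t\geq0}$ be the positive continuous additive functional
with Revuz measure $2|\kappa|$ of the diffusion generated by $\Delta$. We
suppose that $\kappa$ lies in the \emph{extended Kato class}, that is,
\[
\lim_{t\to0}\ \operatorname*{q-sup}_{x\in M}\ \mathbf E^x[\mathsf a_t]<1 .
\]
We use this only through two standard consequences. (The energy in \cite{erst}
is half of ours, which accounts for the factors $2$.)

\begin{enumerate}[label=(T\arabic*),leftmargin=*]
\item There are $\rho\in[0,1)$ and $\alpha\geq0$ such that for every $v\in\F$,
\[
2\int_M\wt v^2\dd|\kappa|\leq\rho\,\E(v)+\alpha\,\|v\|_{L^2}^2,
\]
see \cite{sv} and \cite[Cor.~2.25]{erst}. In particular, the form
$\E^{2\kappa}(u,v):=\E(u,v)+2\int_M\wt u\,\wt v\dd\kappa$ is closed and
semibounded on $\F$. Let $\Delta^{2\kappa}$ be its generator.
\item The Feynman--Kac semigroup $\mathrm e^{t\Delta^{2\kappa}}$ preserves
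positivity and is exponentially bounded on $L^\infty(M)$
\cite[Rem.~2.14, Lem.~2.24, Thm.~2.49]{erst}. So for large $\lambda$, the
resolvent $G_\lambda:=(\lambda-\Delta^{2\kappa})^{-1}$ preserves the
nonnegative functions in $L^2(M)\cap L^\infty(M)$.
\end{enumerate}

\begin{assumption}\label{As:BE}
The condition $\BE_2(\kappa,N)$ holds for some $N\in[1,\infty]$. That is,
\[
\frac12\int_M\Gamma(f)\,\Delta^{2\kappa}\phi\dd\meas
-\int_M\phi\,\Gamma(f,\Delta f)\dd\meas
\geq\frac1N\int_M\phi\,(\Delta f)^2\dd\meas
\]
whenever $f\in\Dom(\Delta)$, $\Delta f\in\F$, and
$0\leq\phi\in\Dom(\Delta^{2\kappa})$ with
$\phi,\Delta^{2\kappa}\phi\in L^\infty(M)$.
\end{assumption}

We will only need that the left-hand side is nonnegative. The \emph{test
functions} are
\[
\Test(M):=\{f\in\Dom(\Delta)\cap L^\infty(M):
\Gamma(f)\in L^\infty(M),\ \Delta f\in\F\}.
\]
Derivatives of constants are understood to be zero.

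\begin{enumerate}[label=(T\arabic*),leftmargin=*,start=3]
\item By the reverse Poincar\'e inequality, $\mathrm e^{t\Delta}$ maps
$L^2(M)\cap L^\infty(M)$ into $\Test(M)$ for $t>0$ \cite[Cor.~6.8]{erst}.
Hence $\Test(M)$ is dense in $\F$.
\end{enumerate}

\subsection{Measure-valued Schr\"odinger operator}
The two lemmas of this subsection are known, see
\cite[Lem.~2.6, Cor.~2.7]{savare} and \cite[Cor.~6.3, Lem.~6.4]{erst}. We
include their short proofs.

\begin{definition}\label{Def:DD}
A function $u\in\Fb$ belongs to $\Dom(\DD)$ if there is a difference $\DD u$ of
two measures of finite energy such that
\[
\int_M\wt h\dd\DD u=-\E^{2\kappa}(h,u)\quad\text{for every }h\in\F .
\]
\end{definition}

Uniqueness follows from (D1). In \cite{braun}, $\DD u$ is required to be a
signed Radon measure. This makes no difference for the theorem: the measures
occurring there will be shown to be finite, and finite Borel measures on a
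Lusin space are Radon.

\begin{lemma}\label{Le:Leibniz}
If $a\in\Test(M)+\R$ and $u\in\Dom(\DD)$, then $au\in\Dom(\DD)$ and
\[
\DD(au)=\wt a\,\DD u+\big[2\,\Gamma(a,u)+u\,\Delta a\big]\,\meas .
\]
The function in brackets belongs to $L^1(M)\cap L^2(M)$.
\end{lemma}

\begin{proof}
We may assume $a\in\Test(M)$. The last claim is clear, so the right-hand side
is a difference of measures of finite energy. For $h\in\Fb$, integrating
$\Gamma(h,au)=\Gamma(ah,u)+\Gamma(uh,a)-2h\,\Gamma(a,u)$ gives
\[
-\E^{2\kappa}(h,au)=-\E^{2\kappa}(ah,u)
+\int_Mh\,\big[2\,\Gamma(a,u)+u\,\Delta a\big]\dd\meas .
\]
Both sides are continuous in $h\in\F$.
\end{proof}

\begin{lemma}\label{Le:Gamma2}
If $f\in\Test(M)$, then $\Gamma(f)\in\Dom(\DD)$ and
$\DD\Gamma(f)\geq2\,\Gamma(f,\Delta f)\,\meas$.
\end{lemma}

\begin{proof}
Both $u:=\Gamma(f)$ and $g:=2\,\Gamma(f,\Delta f)$ lie in $L^2(M)$. By (T2) we
may take $\phi:=G_\lambda\psi$ in Assumption~\ref{As:BE}, for any nonnegative
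$\psi\in L^2(M)\cap L^\infty(M)$. Since $G_\lambda$ is symmetric, this yields
$u-\lambda G_\lambda u\leq-G_\lambda g$. Thus for nonnegative $h\in L^2(M)$,
\[
\lambda\int_Mh\,(u-\lambda G_\lambda u)\dd\meas
\leq-\int_Mh\,\lambda G_\lambda g\dd\meas .
\]
The right-hand side converges as $\lambda\to\infty$. For $h:=u$, the spectral
theorem then shows that $u\in\F$. For nonnegative $h\in\F$, the limit reads
$\E^{2\kappa}(h,u)\leq-\int_Mhg\dd\meas$. Now apply (D1) to
$h\mapsto-\E^{2\kappa}(h,u)-\int_Mhg\dd\meas$.
\end{proof}

By polarization, $\Gamma(a,b)\in\Dom(\DD)\subset\Fb$ for $a,b\in\Test(M)$. Since
$\Delta(ab)=a\,\Delta b+b\,\Delta a+2\,\Gamma(a,b)$, it follows that $\Test(M)$
is an algebra. For test functions we define
\begin{align}
2\,\GG(f,g)&:=\DD\Gamma(f,g)
-\big[\Gamma(f,\Delta g)+\Gamma(g,\Delta f)\big]\,\meas,\label{Eq:G2}\\
2\,\rmH[f](a,b)&:=\Gamma(a,\Gamma(f,b))+\Gamma(b,\Gamma(f,a))
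-\Gamma(f,\Gamma(a,b)).\label{Eq:H}
\end{align}
Then $\GG(f)\geq0$ and $\rmH[f](a,b)\in L^1(M)$. Directly from \eqref{Eq:H},
\begin{equation}\label{Eq:Hsum}
\rmH[f](a,g)+\rmH[g](a,f)=\Gamma(a,\Gamma(f,g)).
\end{equation}

\subsection{Vector fields and test objects}
We use the language of \cite[Ch.~1]{gigli2018}. The \emph{tangent module}
$L^2(TM)$ is the Hilbert $L^\infty$-module generated by the gradients
$\nabla u$, $u\in\F$, with $\langle\nabla u,\nabla v\rangle=\Gamma(u,v)$. We
identify vector fields with $1$-forms and omit the symbols $\flat$ and $\sharp$
for this identification.

The tensor square $L^2(T^{\otimes2}M)$ and the exterior square
$L^2(\Lambda^2TM)$ carry the pointwise scalar products
\begin{align*}
(X\otimes Y):(U\otimes V)&=\langle X,U\rangle\langle Y,V\rangle,\\
\langle X\wedge Y,U\wedge V\rangle
&=\langle X,U\rangle\langle Y,V\rangle-\langle X,V\rangle\langle Y,U\rangle .
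\end{align*}
A tensor $T$ has pointwise norm $|T|_\HS$ and symmetric part $T_\sym$. For
bounded $Z$, the vector field $T(Z)$ is given by
$\langle T(Z),Y\rangle=T:(Z\otimes Y)$. By (T3), the finite sums
\begin{equation}\label{Eq:T}
T=\sum_jc_j\,\nabla a_j\otimes\nabla b_j,\qquad
a_j,b_j\in\Test(M),\quad c_j\text{ bounded Borel},
\end{equation}
are dense in $L^2(T^{\otimes2}M)$.

Let $\Reg(TM)$ be the linear span of the fields $g\,\nabla f$ with
$f\in\Test(M)$ and $g\in\Test(M)+\R$. Allowing only $g\in\Test(M)$ gives the
subspace $\Test(TM)$. The \emph{divergence} $\Div X\in L^2(M)$ is defined, when
it exists, by
\begin{equation}\label{Eq:ibp}
\int_M\langle\nabla u,X\rangle\dd\meas=-\int_Mu\Div X\dd\meas
\quad\text{for every }u\in\F .
\end{equation}
Regular vector fields are bounded, and by the Leibniz rule they have a
divergence, namely $\Div(g\,\nabla f)=\Gamma(g,f)+g\,\Delta f\in\F$.

\section{Hessian}\label{Sec:Hess}

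\subsection{Variable coefficients}

\begin{lemma}\label{Le:coeff}
Let $\beta$ be a symmetric bilinear map on a real vector space $W$, with values
in $\Meas$, such that $\beta(v,v)\geq0$ for every $v\in W$. Then
\[
\sum_{i,j=1}^nc_i\,c_j\,\beta(v_i,v_j)\geq0
\]
for all $v_1,\dots,v_n\in W$ and all bounded Borel functions $c_1,\dots,c_n$.
\end{lemma}

\begin{proof}
On a Borel set where each $c_i$ equals a constant $t_i$, the sum agrees with
$\beta(\sum_it_iv_i,\sum_it_iv_i)$. This proves the claim for simple functions.
The general case follows by uniform approximation.
\end{proof}

Consider formal finite sums $\xi=\sum_ic_i\,[f_i]$ with $f_i\in\Test(M)$ and
bounded Borel $c_i$. Extend $\GG$ bilinearly to them by
$\GG(c\,[f],c'\,[f']):=c\,c'\,\GG(f,f')$. Lemma~\ref{Le:coeff} says that
$\GG(\xi,\xi)\geq0$. For $a,b\in\Test(M)$, set
\[
\sigma(a,b):=\tfrac12\big([ab]-\wt a\,[b]-\wt b\,[a]\big).
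\]

\begin{example}
On a Riemannian manifold, evaluate the coefficients of $\sigma(a,b)$ at a point
$x$. Up to a constant, the result is the function $(a-a(x))(b-b(x))/2$. At $x$,
its gradient vanishes and its Hessian is $(\nabla a\otimes\nabla b)_\sym$.
\end{example}

\begin{proposition}\label{Pr:key}
For every $f\in\Test(M)$ and every $T$ as in \eqref{Eq:T},
\begin{equation}\label{Eq:key}
\GG(f)\geq\Big[2\sum_jc_j\,\rmH[f](a_j,b_j)-|T_\sym|_\HS^2\Big]\,\meas .
\end{equation}
\end{proposition}

\begin{proof}
We claim that for all test functions $f,g,h,a,b$,
\begin{align}
\GG\big([f],\sigma(a,b)\big)&=\rmH[f](a,b)\,\meas,\label{Eq:one}\\
\GG\big(\sigma(g,h),\sigma(a,b)\big)
&=(\nabla g\otimes\nabla h)_\sym:(\nabla a\otimes\nabla b)_\sym\,\meas .
\label{Eq:two}
\end{align}
Granted this, \eqref{Eq:key} is the inequality $\GG(\xi,\xi)\geq0$ for
$\xi:=[f]-\sum_jc_j\,\sigma(a_j,b_j)$.

Let $(a\leftrightarrow b)$ stand for all preceding terms on the same side with
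$a$ and $b$ exchanged. By Lemma~\ref{Le:Leibniz} and the Leibniz rule,
\begin{align*}
\DD\Gamma(f,ab)&=\wt a\,\DD\Gamma(f,b)
+\big[\Gamma(f,b)\,\Delta a+2\,\Gamma(a,\Gamma(f,b))\big]\,\meas
+(a\leftrightarrow b),\\
\Gamma(f,\Delta(ab))&=a\,\Gamma(f,\Delta b)+\Gamma(f,b)\,\Delta a
+\Gamma(f,\Gamma(a,b))+(a\leftrightarrow b),\\
\Gamma(ab,\Delta f)&=a\,\Gamma(b,\Delta f)+(a\leftrightarrow b).
\end{align*}
Inserting these into \eqref{Eq:G2} gives
\[
\GG(f,ab)=\wt a\,\GG(f,b)+\wt b\,\GG(f,a)+2\,\rmH[f](a,b)\,\meas,
\]
which is \eqref{Eq:one}. By \eqref{Eq:one}, the left-hand side of
\eqref{Eq:two} has the density
\[
\tfrac12\big(\rmH[gh]-g\,\rmH[h]-h\,\rmH[g]\big)(a,b)
=\tfrac12\big[\Gamma(g,a)\,\Gamma(h,b)+\Gamma(g,b)\,\Gamma(h,a)\big].
\]
To see this equality, note that the last term in \eqref{Eq:H} is a derivation
in $f$, while each of the other two fails to be one by the sum in square
brackets. This proves \eqref{Eq:two}.
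\end{proof}

\subsection{Total masses}

\begin{lemma}\label{Le:mass}
Let $v\in\Fb$ be nonnegative with $v^2\in\Dom(\DD)$, and suppose that
$\DD(v^2)\geq\psi\,\meas$ for some $\psi\in L^1(M)$. Then $\DD(v^2)\in\Mf$ and
\[
\DD(v^2)[M]=-2\int_M\wt v^2\dd\kappa .
\]
\end{lemma}

\begin{proof}
Set $w:=v+w_0$ and $\phi_n:=\min\{nw,1\}\in\F$, so that $\wt\phi_n\uparrow1$
q.e. Since $nv\leq1$ on $\{w<1/n\}$ and $w>0$ $\meas$-a.e.,
\[
|\E(\phi_n,v^2)|
=\Big|\int_{\{w<1/n\}}2nv\,\Gamma(w,v)\dd\meas\Big|
\leq2\int_{\{w<1/n\}}|\Gamma(w,v)|\dd\meas\longrightarrow0 .
\]
As $\wt v^2$ is $|\kappa|$-integrable by (T1), we obtain
\[
\int_M\wt\phi_n\dd\DD(v^2)=-\E(\phi_n,v^2)-2\int_M\wt\phi_n\,\wt v^2\dd\kappa
\longrightarrow-2\int_M\wt v^2\dd\kappa .
\]
Conclude by monotone convergence for the measure $\DD(v^2)-\psi\,\meas\geq0$.
\end{proof}

\begin{proposition}\label{Pr:finite}
For every $f\in\Test(M)$ we have $|\nabla f|\in\F$. The measures $\DD\Gamma(f)$
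and $\GG(f)$ are finite, and
\[
\GG(f)[M]=\int_M(\Delta f)^2\dd\meas-\int_M|\nabla f|_\sim^2\dd\kappa .
\]
\end{proposition}

\begin{proof}
Set $u:=\Gamma(f)\in\Fb$. For $h\in\Test(M)$, \eqref{Eq:Hsum} gives
$2\,\rmH[f](h,f)=\Gamma(h,u)$. Hence \eqref{Eq:key} with
$T:=c\,\nabla h\otimes\nabla f$ yields
\[
\GG(f)\geq\big[c\,\Gamma(h,u)-c^2\,u\,\Gamma(h)\big]\,\meas .
\]
By (T3) we can let $h\to u$ in $\F$. Given $\varepsilon>0$, the choice
$c:=1_{\{u>\varepsilon\}}/(2u)$ then gives
\begin{equation}\label{Eq:fisher}
\GG(f)\geq1_{\{u>\varepsilon\}}\,\frac{\Gamma(u)}{4u}\,\meas .
\end{equation}

The functions $\phi:=\min\{u/\varepsilon,1\}$ and
$v_\varepsilon:=\min\{u/\sqrt\varepsilon,\sqrt u\}$ belong to $\F$, being
Lipschitz functions of $u$ that vanish at $0$. They satisfy
$v_\varepsilon^2=\phi\,u\leq u$ and
\[
\Gamma(v_\varepsilon)
=1_{\{u<\varepsilon\}}\,\frac{\Gamma(u)}{\varepsilon}
+1_{\{u>\varepsilon\}}\,\frac{\Gamma(u)}{4u}
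=\Gamma(\phi,u)+\phi\,1_{\{u>\varepsilon\}}\,\frac{\Gamma(u)}{4u}.
\]
Using \eqref{Eq:fisher}, then \eqref{Eq:G2}, and finally (T1), we get
\begin{align*}
\E(v_\varepsilon)&\leq\E(\phi,u)+2\int_M\wt\phi\dd\GG(f)\\
&=-2\int_M\wt v_\varepsilon^2\dd\kappa
-2\int_M\phi\,\Gamma(f,\Delta f)\dd\meas\\
&\leq\rho\,\E(v_\varepsilon)+\alpha\,\E(f)+2\,\|\Gamma(f,\Delta f)\|_{L^1}.
\end{align*}
Since $\rho<1$, the energies $\E(v_\varepsilon)$ stay bounded as
$\varepsilon\to0$, while $v_\varepsilon\to|\nabla f|$ in $L^2(M)$. Hence
$|\nabla f|\in\F$. The remaining claims follow from Lemma~\ref{Le:mass} with
$v:=|\nabla f|$ and $\psi:=2\,\Gamma(f,\Delta f)$.
\end{proof}

\subsection{Existence of the Hessian}

\begin{definition}[{\cite[Def.~5.2]{braun}}]\label{Def:Hess}
A tensor $S\in L^2(T^{\otimes2}M)$ is the \emph{Hessian} $\Hess f$ of $f\in\F$
if for all $a,b,h\in\Test(M)$,
\begin{multline*}
2\int_Mh\,S:(\nabla a\otimes\nabla b)\dd\meas\\
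=-\int_M\big[\Gamma(f,a)\Div(h\,\nabla b)+\Gamma(f,b)\Div(h\,\nabla a)
+h\,\Gamma(f,\Gamma(a,b))\big]\dd\meas .
\end{multline*}
\end{definition}

This and all later weak derivatives are unique by (T3).

\begin{theorem}\label{Th:Hess}
Every $f\in\Test(M)$ has a symmetric Hessian. It satisfies
$\Hess f:(\nabla a\otimes\nabla b)=\rmH[f](a,b)$ for all $a,b\in\Test(M)$, and
\[
\GG(f)\geq|\Hess f|_\HS^2\,\meas .
\]
\end{theorem}

\begin{proof}
For $T$ as in \eqref{Eq:T}, put
$L:=\sum_j\int_Mc_j\,\rmH[f](a_j,b_j)\dd\meas$. Integrate \eqref{Eq:key} with
$t\,c_j$ in place of $c_j$, and optimize over $t\in\R$. This gives
\[
L^2\leq\GG(f)[M]\;\|T_\sym\|_{L^2}^2 .
\]
By Proposition~\ref{Pr:finite}, $T_\sym\mapsto L$ is thus a well-defined
bounded linear functional on a dense subspace of the symmetric tensors. Let $S$
be the symmetric tensor representing it. As the coefficients $c_j$ are
arbitrary, $S:(\nabla a\otimes\nabla b)=\rmH[f](a,b)$ $\meas$-a.e. Multiplying
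by $h$ and applying \eqref{Eq:ibp} to the first two terms of \eqref{Eq:H} shows
that $S=\Hess f$. Now \eqref{Eq:key} reads
$\GG(f)\geq[2\,S:T-|T_\sym|_\HS^2]\,\meas$, and we let $T\to S$ in
$L^2(T^{\otimes2}M)$.
\end{proof}

Since gradients of test functions generate $L^2(TM)$, \eqref{Eq:Hsum} becomes
\begin{equation}\label{Eq:gradGamma}
\nabla\Gamma(f,g)=\Hess f(\nabla g)+\Hess g(\nabla f),\qquad f,g\in\Test(M).
\end{equation}

\section{Covariant and exterior derivative}\label{Sec:vector}

We now check that the operators in \eqref{Eq:intro} are defined on $\Reg(TM)$
and are given there by the familiar formulas. The computations go back to
\cite{gigli2018}, and Kato's inequality in the nonsmooth setting to \cite{dgp}.
They are short because scalar products of regular fields lie in $\Fb$, so
\eqref{Eq:ibp} always applies.

\subsection{Covariant derivative}

\begin{definition}[{\cite[Def.~6.2]{braun}}]\label{Def:cov}
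A tensor $S\in L^2(T^{\otimes2}M)$ is the \emph{covariant derivative}
$\nabla X$ of $X\in L^2(TM)$ if for all $a,b,h\in\Test(M)$,
\[
\int_Mh\,S:(\nabla a\otimes\nabla b)\dd\meas
=-\int_M\big[\langle X,\nabla b\rangle\Div(h\,\nabla a)
+h\Hess b:(\nabla a\otimes X)\big]\dd\meas .
\]
\end{definition}

This identity is stable under $L^2$-limits of $X$ and $S$, so $\nabla$ is a
closed operator. We write $\nabla_ZX:=(\nabla X)(Z)$ and
$\E_\cov(X,Y):=\int_M\nabla X:\nabla Y\dd\meas$.

\begin{lemma}\label{Le:cov}
Regular vector fields have a covariant derivative, given by
\begin{equation}\label{Eq:cov}
\nabla(g\,\nabla f)=\nabla g\otimes\nabla f+g\Hess f .
\end{equation}
For all $X,Y\in\Reg(TM)$ and $Z\in L^2(TM)$,
\begin{equation}\label{Eq:compat}
\big\langle\nabla\langle X,Y\rangle,Z\big\rangle
=\nabla X:(Z\otimes Y)+\nabla Y:(Z\otimes X).
\end{equation}
\end{lemma}

\begin{proof}
By linearity, let $X=g\,\nabla f$ and $Y=g'\,\nabla f'$. Let $S$ and $S'$ be
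the corresponding right-hand sides of \eqref{Eq:cov}. The Leibniz rule for
$\langle X,Y\rangle=g\,g'\,\Gamma(f,f')$ and \eqref{Eq:gradGamma} give
$\langle\nabla\langle X,Y\rangle,Z\rangle=S:(Z\otimes Y)+S':(Z\otimes X)$.
Integrating this for $Y:=\nabla b$ and $Z:=h\,\nabla a$ shows that
$S=\nabla X$. Both claims follow.
\end{proof}

Let $H^{1,2}(TM)$ be the closure of $\Reg(TM)$ in the graph norm of $\nabla$.

\begin{lemma}[Kato's inequality]\label{Le:Kato}
If $X\in H^{1,2}(TM)$, then $|X|\in\F$ and $\E(|X|)\leq\E_\cov(X)$.
\end{lemma}

\begin{proof}
For regular $X$, \eqref{Eq:compat} gives
$\big|\nabla|X|^2\big|\leq2\,|X|\,|\nabla X|_\HS$. Hence the functions
$(|X|^2+\varepsilon^2)^{1/2}-\varepsilon\in\F$ have energy at most
$\E_\cov(X)$. They converge to $|X|$ in $L^2(M)$ as $\varepsilon\to0$. Lower
semicontinuity of $\E$ proves the claim, first for regular $X$ and then for
their limits.
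\end{proof}

For $X,Y\in H^{1,2}(TM)$ we can therefore integrate the quasi-continuous
version of $\langle X,Y\rangle$ against $\kappa$:
\[
\big\langle\kappa\,\big|\,\langle X,Y\rangle\big\rangle
:=\frac14\int_M\big[|X+Y|_\sim^2-|X-Y|_\sim^2\big]\dd\kappa .
\]
Indeed, (T1) and Lemma~\ref{Le:Kato} yield
\begin{equation}\label{Eq:kappa}
2\int_M|X|_\sim^2\dd|\kappa|\leq\E_\cov(X)+\alpha\,\|X\|_{L^2}^2 .
\end{equation}
Since $\big||X|_\sim-|Y|_\sim\big|\leq|X-Y|_\sim$ q.e., the map
$X\mapsto|X|_\sim$ is Lipschitz from $H^{1,2}(TM)$ to $L^2(M,|\kappa|)$. The
above pairing is thus continuous on $H^{1,2}(TM)^2$.

\subsection{Exterior derivative and Hodge Laplacian}
For regular $U$ and $V$, set $[U,V]:=\nabla_UV-\nabla_VU$.

\begin{definition}[{\cite[Def.~7.2, Def.~7.14]{braun}}]\label{Def:d}
An element $\eta\in L^2(\Lambda^2TM)$ is the \emph{exterior derivative}
$\rmd X$ of $X\in L^2(TM)$ if for all $U,V\in\Test(TM)$,
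\begin{equation}\label{Eq:d}
\int_M\langle\eta,U\wedge V\rangle\dd\meas
=\int_M\big\langle X,\,U\Div V-V\Div U-[U,V]\big\rangle\dd\meas .
\end{equation}
The \emph{codifferential} of $X$ is $\delta X:=-\Div X$.
\end{definition}

Let $X=g\,\nabla f$, $U$ and $V$ be regular. By \eqref{Eq:ibp} and
\eqref{Eq:compat}, the right-hand side of \eqref{Eq:d} is the integral of
$\nabla X:(U\otimes V-V\otimes U)$. As $\Hess f$ is symmetric, this integrand
equals $\langle\nabla g\wedge\nabla f,U\wedge V\rangle$. Hence
\[
\rmd(g\,\nabla f)=\nabla g\wedge\nabla f,
\]
and for regular $X$, \eqref{Eq:d} holds for all $U,V\in\Reg(TM)$.

\begin{definition}[{\cite[Def.~7.21, Def.~8.7]{braun}}]\label{Def:Hodge}
Set
\[
\E_\con(X,Y):=\int_M\big[\langle\rmd X,\rmd Y\rangle
+\delta X\,\delta Y\big]\dd\meas .
\]
The space $\Hs$ is the closure of $\Reg(TM)$ in the common domain of $\rmd$ and
$\delta$, for the norm $(\|X\|_{L^2}^2+\E_\con(X))^{1/2}$. A field
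$Z\in L^2(TM)$ is the \emph{Hodge Laplacian} $\Hodge X$ of $X\in\Hs$ if
$\E_\con(X,Y)=\int_M\langle Z,Y\rangle\dd\meas$ for every $Y\in\Hs$.
\end{definition}

\begin{lemma}\label{Le:Hodge}
Regular vector fields have a Hodge Laplacian, given by
\[
\Hodge(g\,\nabla f)=-g\,\nabla\Delta f-\Delta g\,\nabla f-2\Hess f(\nabla g).
\]
\end{lemma}

\begin{proof}
The right-hand side lies in $L^2(TM)$, so it suffices to test against
$Y\in\Reg(TM)$. Let $X:=g\,\nabla f$. By \eqref{Eq:d} for $Y$, with
$U:=\nabla g$ and $V:=\nabla f$,
\[
\int_M\langle\rmd X,\rmd Y\rangle\dd\meas
=\int_M\big\langle Y,\,\Delta f\,\nabla g-\Delta g\,\nabla f
-\Hess f(\nabla g)+\Hess g(\nabla f)\big\rangle\dd\meas .
\]
By \eqref{Eq:ibp} with $u:=\Div X=g\,\Delta f+\Gamma(f,g)$, and by
\eqref{Eq:gradGamma},
\[
\int_M\delta X\,\delta Y\dd\meas
=-\int_M\big\langle Y,\,\Delta f\,\nabla g+g\,\nabla\Delta f
+\Hess f(\nabla g)+\Hess g(\nabla f)\big\rangle\dd\meas .
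\]
Add the two identities.
\end{proof}

\section{Curvature measure}\label{Sec:Ric}

\subsection{Tensoriality}
Let $X,Y\in\Reg(TM)$. Then $\langle X,Y\rangle$ is a sum of terms
$a\,\Gamma(f,f')$ with $a\in\Test(M)+\R$ and $f,f'\in\Test(M)$. By
Proposition~\ref{Pr:finite}, polarization and Lemma~\ref{Le:Leibniz}, it
belongs to $\Dom(\DD)$, and $\DD\langle X,Y\rangle$ is finite. In view of
Section~\ref{Sec:vector},
\begin{equation}\label{Eq:Ric}
\RIC(X,Y):=\DD\frac{\langle X,Y\rangle}{2}
+\Big[\frac12\langle X,\Hodge Y\rangle+\frac12\langle Y,\Hodge X\rangle
-\nabla X:\nabla Y\Big]\,\meas
\end{equation}
defines a symmetric bilinear map $\Reg(TM)^2\to\Mf$.

\begin{lemma}\label{Le:tensor}
For every regular vector field $X=\sum_ig_i\,\nabla f_i$,
\[
\RIC(X,X)=\sum_{i,j}\wt g_i\,\wt g_j\,
\big[\GG(f_i,f_j)-\Hess f_i:\Hess f_j\,\meas\big]\geq0 .
\]
\end{lemma}

\begin{proof}
Let $Z:=\nabla f$ with $f\in\Test(M)$, let $g\in\Test(M)+\R$, and let $Y$ be
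regular. Lemmas~\ref{Le:Leibniz}, \ref{Le:cov} and \ref{Le:Hodge} give
\begin{align*}
\tfrac12\DD\langle gZ,Y\rangle&=\tfrac12\,\wt g\,\DD\langle Z,Y\rangle
+\big[\tfrac12\Delta g\,\langle Z,Y\rangle
+\langle\nabla_{\nabla g}Z,Y\rangle
+\langle Z,\nabla_{\nabla g}Y\rangle\big]\,\meas,\\
\tfrac12\langle Y,\Hodge(gZ)\rangle&=\tfrac12\,g\,\langle Y,\Hodge Z\rangle
-\tfrac12\Delta g\,\langle Z,Y\rangle-\langle\nabla_{\nabla g}Z,Y\rangle,\\
-\nabla(gZ):\nabla Y&=-g\,\nabla Z:\nabla Y
-\langle Z,\nabla_{\nabla g}Y\rangle .
\end{align*}
In \eqref{Eq:Ric} all derivatives of $g$ thus cancel, and
$\RIC(gZ,Y)=\wt g\,\RIC(Z,Y)$. Moreover, since
$\Hodge\nabla f=-\nabla\Delta f$,
\[
\beta(f,f'):=\RIC(\nabla f,\nabla f')=\GG(f,f')-\Hess f:\Hess f'\,\meas .
\]
By symmetry of $\RIC$, the identity follows. Theorem~\ref{Th:Hess} states that
$\beta(f,f)\geq0$, so the inequality follows from Lemma~\ref{Le:coeff}.
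\end{proof}

\subsection{Main result}

\begin{theorem}\label{Th:main}
Let $\kappa$ lie in the extended Kato class, and let Assumption~\ref{As:BE}
hold. Then $\Hs$ is continuously included in $H^{1,2}(TM)$, and \eqref{Eq:Ric}
has a unique continuous extension
\[
\RIC\colon\Hs^2\to\Mf .
\]
This extension is symmetric and $\R$-bilinear. For all $X,Y\in\Hs$,
\begin{align}
\RIC(X,X)&\geq0,\label{Eq:pos}\\
\RIC(X,Y)[M]&=\E_\con(X,Y)-\E_\cov(X,Y)
-\big\langle\kappa\,\big|\,\langle X,Y\rangle\big\rangle,\label{Eq:total}\\
\|\RIC(X,Y)\|_{\mathrm{TV}}^2
&\leq\big[\E_\con(X)-\big\langle\kappa\,\big|\,|X|^2\big\rangle\big]\,
\big[\E_\con(Y)-\big\langle\kappa\,\big|\,|Y|^2\big\rangle\big].\label{Eq:TV}
\end{align}
\end{theorem}

\begin{proof}
First let $X$ and $Y$ be regular. Then \eqref{Eq:pos} is
Lemma~\ref{Le:tensor}. By this and Lemma~\ref{Le:Kato}, we can apply
Lemma~\ref{Le:mass} with $v:=|X|$ and $\psi:=-2\,\langle X,\Hodge X\rangle$.
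We obtain
\[
0\leq Q(X):=\RIC(X,X)[M]
=\E_\con(X)-\E_\cov(X)-\big\langle\kappa\,\big|\,|X|^2\big\rangle,
\]
and \eqref{Eq:total} follows by polarization.

Choose a Borel function $s$ with values $\pm1$ such that
$s\,\RIC(X,Y)=|\RIC(X,Y)|$. Apply Lemma~\ref{Le:coeff} to $X$ and $Y$ with
coefficients $t\in\R$ and $-s$, and evaluate on $M$. This gives
$t^2\,Q(X)-2t\,\|\RIC(X,Y)\|_{\mathrm{TV}}+Q(Y)\geq0$ for every $t$, whence
\begin{equation}\label{Eq:CS}
\|\RIC(X,Y)\|_{\mathrm{TV}}^2\leq Q(X)\,Q(Y).
\end{equation}
Since $\E_\cov\geq0$ on the diagonal, this implies \eqref{Eq:TV}.

Next, $Q(X)\geq0$ and \eqref{Eq:kappa} yield
\[
\E_\cov(X)\leq2\,\E_\con(X)+\alpha\,\|X\|_{L^2}^2
\]
for regular $X$. As $\nabla$ is closed, $\Hs$ is continuously included in
$H^{1,2}(TM)$. Consequently, the right-hand sides of \eqref{Eq:total} and
\eqref{Eq:TV} are continuous on $\Hs^2$, and $Q$ is bounded by a multiple of
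the squared norm of $\Hs$.

By \eqref{Eq:CS}, $\RIC$ is therefore a bounded bilinear map on the dense
subspace $\Reg(TM)$ of $\Hs$, with values in the Banach space $\Mf$. It has a
unique continuous extension, and all stated properties pass to the limit.
\end{proof}

\begin{remark}
In the statement of \cite[Thm.~8.9]{braun}, the two $\kappa$-terms of
\eqref{Eq:TV} carry a plus sign, whereas the proof given there yields the minus
sign. The plus sign is a misprint. On the circle $\R/2\pi\mathbf Z$, with
$\kappa=-\meas$ and $X=Y=\nabla\sin$, it would force
$\RIC(X,X)=|X|^2\,\meas$ to vanish.
\end{remark}

\end{document}
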